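\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{tab}{Table}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\w{\mathfrak{w}}
\def\aut{\mathfrak{aut}}
\def\osp{\mathfrak{osp}}
\def\pe{\mathfrak{pe}}
\def\spe{\mathfrak{spe}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\La{\Lambda}
\def\p{\partial}
\def\na{\nabla}
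\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\R{\mathcal{R}}

\title{Exotic holonomy of Riemannian supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four infinite series of irreducible holonomy algebras of Riemannian supermanifolds of indefinite signature are constructed. They have no counterparts in Berger's list, and they include Lie superalgebras $W(n)$, $S(n)$ and $\tilde S(n)$ of Cartan type. Each algebra is realized by an explicit metric that is not locally symmetric and is Ricci-flat for $n\geq3$. In particular, the Berger--Simons transitivity theorem fails for supermanifolds. Conversely, it is proved that an absolutely irreducible holonomy algebra of a non-locally symmetric Riemannian supermanifold belongs to these series (up to a supertrace condition in one of them), unless it is quaternionic or almost simple of classical type.
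\end{abstract}

{\bf Mathematical subject codes:} 58A50, 53C29, 17B66

\tableofcontents

\section{Introduction}

Berger's list \cite{Ber} says which special geometries an irreducible pseudo-Riemannian manifold can carry if it is not locally symmetric. Galaev \cite{G1} defined holonomy algebras of supermanifolds and Berger superalgebras, and so raised the question of the corresponding list for Riemannian supermanifolds. He treated purely odd supermanifolds in \cite{G3}. In \cite{G2} he treated the other dimensions, assuming that the holonomy algebra is a direct sum of simple Lie superalgebras of classical type and a center of dimension at most one. The list given there consists of superizations of Berger's classical series. For irreducible orthogonal Lie algebras such an assumption holds automatically. For Lie superalgebras it does not, and it remained unknown whether it excludes any holonomy algebras.

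Here we show that it excludes infinitely many. Following the terminology of the affine case \cite{CMS}, we call them exotic. Their source is infinite-dimensional geometry. Michor and Mumford \cite{MM} studied the $L^2$-metric on the space of submanifolds of a Riemannian manifold. Donaldson \cite{Don} introduced a metric on a space of volume forms, and observed that its holonomy consists of volume-preserving diffeomorphisms. If the compact manifold in these constructions is replaced by $\Real^{0|n}$, the spaces become finite-dimensional supermanifolds. We compute their holonomy algebras, and then prove a converse.

Section \ref{prel} contains the preliminaries, and the results are stated in Section \ref{main}. In Section \ref{curv} we study curvature tensors whose values are first order differential operators on $\Real^{0|n}$. The metrics are constructed in Sections \ref{subm} and \ref{vol}. Section \ref{ideals} describes the ideals of an irreducible orthosymplectic subalgebra; the types of subalgebras that arise, as well as the action on half-densities, appear in the work of Shchepochkina \cite{Shch}. Sections \ref{berw} and \ref{cartan} determine the Berger superalgebras of current type and of Cartan type; the use of gradings in the latter follows \cite{Ber,Sch}. The classification theorem is deduced in Section \ref{proof}.

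Thus the holonomy theory of Riemannian supermanifolds is essentially richer than that of manifolds. We do not obtain a complete list. The converse concerns absolutely irreducible representations only, and it does not analyse further the quaternionic algebras or the almost simple algebras of classical type. The results of \cite{G2,G3} are not used.

\section{Preliminaries}\label{prel}

In this section we fix the notation and state the known results used below.

Superspaces are finite-dimensional, subspaces and ideals are graded, and $\dim U$ is the total dimension. Multilinear identities are written for even elements, after extension of scalars to an auxiliary Grassmann algebra (the even rules of \cite{DM}). For homogeneous vectors the usual signs must be inserted. Note that the values of an odd bilinear form then anticommute.

A {\it metric} on $U$ is a homogeneous non-degenerate supersymmetric form $(\cdot,\cdot)$. The skew operators form a Lie superalgebra $\aut(U)$, which is $\osp(U)$ for an even metric and $\pe(U)$ for an odd one. We identify $A\in\aut(U)$ with the 2-form $(Ax,y)$. For an even metric put $(x\wedge y)z=(x,z)y-(y,z)x$. If $\dim U\geq3$, then for every homogeneous $x$ there are homogeneous $y,z\in x^\perp$ with $(y,z)\neq0$. Hence, for linear forms $p,q,r$,
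\begin{equation}\label{indep}
p(x)(y,z)+q(y)(z,x)+r(z)(x,y)\equiv0\quad\Longrightarrow\quad p=q=r=0.
\end{equation}

Let $V$ have an even metric $\langle\cdot,\cdot\rangle$, and let $\g\subset\osp(V)$. As in \cite{G1}, $\R(\g)$ is the space of $\g$-valued 2-forms $R$ with
\begin{equation}\label{B1}
R(x,y)z+R(y,z)x+R(z,x)y=0,
\end{equation}
and $\R^\na(\g)$ is the space of $S\in V^*\otimes\R(\g)$ with $S_x(y,z)+S_y(z,x)+S_z(x,y)=0$. The algebra $\g$ is a {\it Berger superalgebra} if it is spanned by the values of elements of $\R(\g)$. Identity \eqref{B1} and its consequence $\langle R(x,y)z,w\rangle=\langle R(z,w)x,y\rangle$ give the following.

\begin{lem}\label{pair} Let $R\in\R(\g)$.
\begin{description}
\item[(i)] $R(x,y)$ depends only on the functional $A\mapsto\langle Ax,y\rangle$ on $\g$.
\item[(ii)] For each $\chi\in\g^*$ the 2-form $\chi\circ R$ belongs to $\g$.
\item[(iii)] $R(x,y)V\subset\g x+\g y$.
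\end{description}
\end{lem}

We use these facts from \cite[Sections 4 and 6--10]{G1}. The holonomy algebra $\g$ of a connected Riemannian supermanifold contains the values of the curvature tensor at all points, transported to the base point. It annihilates parallel tensors and preserves the fibres of parallel locally direct subsheaves of tensor sheaves. It is a Berger superalgebra. If the supermanifold is locally symmetric, then $\g$ annihilates the curvature tensor; otherwise $\R^\na(\g)\neq0$.

Let $\La=\La(n)=\bigoplus\La^k$ be the Grassmann algebra on $\xi^1,\dots,\xi^n$, with maximal ideal $\La_+$ and Berezin integral normalized by $\int\xi^1\cdots\xi^n=1$. Let $W(n)=\mathfrak{vect}(0|n)=\Der\La$, let $T$ be the span of the fields $\p_a$, and let $\E=\xi^a\p_a$. The divergence satisfies $\int Xf=-\int f\dv X$, and $\dv\E=-n$. The fields with $\dv(\rho X)=0$ form the subalgebra $S(n)$ if $\rho=1$, and $\tilde S(n)$ if $n$ is even and $\rho=1+\xi^1\cdots\xi^n$. The Poisson bracket makes $\La/\Co$ a subalgebra of $W(n)$, and $H(n)$ is the span of the $\La^k$, $0<k<n$, in it.

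The following results are in \cite{Kac}.
\begin{itemize}
\item A complex simple Lie superalgebra is a Lie algebra, or is of classical type, or is of {\it Cartan type}: $W(n)$ with $n\geq3$, $S(n)$ or $\tilde S(n)$ with $n\geq4$, or $H(n)$ with $n\geq5$. The algebra $W(2)$ is simple as well.
\item The derivations of $W(n)$ and $\tilde S(n)$ are inner, $\Der S(n)=S(n)\oplus\Co\E$, and $\Der H(n)=\La/\Co\oplus\Co\E$.
\item The component $S(n)_1$ of degree one is an irreducible $\fsl(n)$-module and generates the part of positive degree. The algebra $H(n)$ is generated by $\La^1+\La^2+\La^3$.
\item For $\dim U\geq3$ the algebra $\osp(U)$ is simple or equals $\so(4)$. For $\dim U\geq6$ the supertraceless part $\spe(U)$ of $\pe(U)$ is simple and lies in every non-zero ideal of $\pe(U)$.
\end{itemize}
We also need two further theorems.
\begin{itemize}
\item A non-abelian minimal ideal of a complex Lie superalgebra has the form $\fs\otimes\La(r)$ with $\fs$ simple \cite{Kac,Cheng}.
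\item Over $W(n)$, $n\geq3$, and over $S(n)$, $n\geq4$, the module $\La\otimes F$ of tensor fields with irreducible fibre $F$ is irreducible, unless the $\fsl(n)$-module $F$ is a symmetric power (of degree $\geq0$) of the standard module or of its dual \cite{BL,Ser}.
\end{itemize}

\section{Main results}\label{main}

Let $n\geq1$, and let $U\neq0$ carry a metric of the same parity as $n$. Extend it $\La$-bilinearly to $V=U\otimes\La$. Then $\langle x,y\rangle=\int(x,y)$ is an even metric on $V$. Let $X\in W(n)$ act on $V$ as on half-densities, that is, by $X+\frac12\dv X$. We obtain the subalgebra
$$\w(U,n)=\big(\aut(U)\otimes\La\big)\rtimes W(n)\subset\osp(V).$$
Its projection $\sigma$ onto $W(n)$ is given by $[A,f]=\sigma(A)f$ for $f\in\La$. The algebra $\w(U,n)$ is the normalizer of $\La$ in $\osp(V)$: if $A$ is in the normalizer, then subtracting the action of $\sigma(A)$ leaves a skew $\La$-linear operator. For $\dim U=1$ we get $W(n)$.

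Now let $n\geq4$ be even, and let $\rho=1$ or $\rho=1+\xi^1\cdots\xi^n$. Give $\La$ the metric $\int xy\rho$, and let $V_\rho$ be the quotient of $1^\perp$ by its intersection with the constants. The algebra $S(n)$, respectively $\tilde S(n)$, acts on $V_\rho$ and preserves the induced metric.

\begin{theorem}\label{exist}
Each real Lie superalgebra in Table \ref{t1} is irreducible, and is the holonomy algebra of an analytic Riemannian supermanifold that is not locally symmetric. For $n\geq3$ this supermanifold is Ricci-flat.
\end{theorem}

\begin{tab}\label{t1} Exotic holonomy algebras $\g\subset\osp(p,q|2m)$. Here $N=2^{n-2}\dim U$ in the first two cases and $N=2^{n-2}$ in the last two.
$$\begin{array}{|c|c|c|c|}\hline
\g&V&(p,q|2m)&\text{restriction}\\\hline
(\osp(U)\otimes\La)\rtimes W(n)&U\otimes\La&(N,N|2N)&n\text{ even},\ U\neq\Real^{1,1|0},\\
&&&(\dim U,n)\neq(1,2)\\\hline
(\pe(U)\otimes\La)\rtimes W(n)&U\otimes\La&(N,N|2N)&n\text{ odd},\ \dim U\geq4\\\hline
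S(n)&V_\rho&(N-1,N-1|2N)&n\geq4\text{ even}\\\hline
\tilde S(n)&V_\rho&(N-1,N|2N)&n\geq4\text{ even}\\\hline
\end{array}$$
\end{tab}

None of these algebras is a direct sum of simple Lie superalgebras of classical type and a center. If $U$ is the Euclidean plane, the holonomy algebra commutes with a complex structure. So for even $n\geq4$ we also get Ricci-flat K\"ahlerian supermanifolds with exotic holonomy.

By the Berger--Simons theorem \cite{Ber,Sim}, the holonomy group of an irreducible Riemannian manifold that is not locally symmetric is transitive on the unit sphere. In indefinite signature, the absolutely irreducible groups of Berger's list have open orbits on the pseudo-spheres. This does not extend to supermanifolds.

\begin{corol}\label{cubic}
There are Ricci-flat, non-locally symmetric Riemannian supermanifolds with absolutely irreducible holonomy algebra $\g$ that carry a non-zero parallel symmetric cubic form. For them $\g_{\bar0}$ has no open orbit on any pseudo-sphere of $V_{\bar0}$.
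\end{corol}

The converse to Theorem \ref{exist} is the following.

\begin{theorem}\label{class}
Let $\g\subset\osp(V)$ be a complex irreducible Berger superalgebra with $\R^\na(\g)\neq0$. (For example, $\g$ may be the complexification of an absolutely irreducible holonomy algebra of a non-locally symmetric Riemannian supermanifold.) Then one of the following holds.
\begin{description}
\item[(1)] $\g=\w(U,n)$, where $n$ is even and $\dim U\neq2$.
\item[(2)] $\g\subset\w(U,n)$, where $n$ is odd and $\dim U\geq6$; moreover $\g\supset\spe(U)\otimes\La$ and $\sigma(\g)=W(n)$.
\item[(3)] $\g=S(n)$ or $\g=\tilde S(n)$, and $V=V_\rho$, where $n\geq4$ is even.
\item[(4)] $\g$ is {\em quaternionic}: either $V=\Co^2\otimes V'$ and $\g\subset\fsl(2)\oplus\osp^{sk}(V')$, or $\g\subset\w(\Co^{0|2},n)$ with $n$ even.
\item[(5)] $\g$ is {\em almost simple of classical type}: $\fs\subset\g\subset\Der\fs$, where $\fs$ is a simple Lie algebra or a simple Lie superalgebra of classical type.
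\end{description}
\end{theorem}

Here $\osp^{sk}(V')$ is the algebra preserving an even non-degenerate super skew-symmetric form. In case (2) we realize only $\g=\w(U,n)$, and we do not decide which smaller algebras occur.

\section{Curvature tensors of type $\w(U,n)$}\label{curv}

In this section $\g$ is an arbitrary subalgebra of $\w=\w(U,n)$. For $f\in\La$ and $A\in\w$,
\begin{equation}\label{adj}
fA+(fA)^*=-\sigma(A)f,
\end{equation}
where $*$ denotes the adjoint. The skew part $f\circ A=fA+\frac12\sigma(A)f$ of $fA$ makes $\w$ a free $\La$-module, and $\sigma$ is $\La$-linear. Denote by $A(0)$ the class of $A$ in $\w/\La_+\circ\w=\aut(U)\oplus T$. Put
$$\g_{(0)}=\{A\in\g\mid\sigma(A)(0)=0\},\qquad\fl=\{A(0)\mid A\in\g_{(0)}\}\subset\aut(U).$$
An element $A\in\g_{(0)}$ acts on $V/\La_+V=U$ as $A(0)$ plus a scalar, so $\fl$ is a subalgebra.

Let $\fm$ be the largest $\La$-submodule of $\w$ contained in $\g$, and let $\fk=\fm\cap\ker\sigma$. Both are ideals of $\g$, because $[A,f\circ B]=(\sigma(A)f)\circ B+f\circ[A,B]$. The space $\fk(0)$ is an ideal of $\fl$.

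Fix $R\in\R(\g)$ and put $D_f(x,y)=\sigma(R(x,y))f$. For an expression $F$ depending linearly on $x\in V$, put $\delta_x^fF(x)=F(fx)-fF(x)$. These operations commute, and $\delta_z^f(R(x,y)z)=D_f(x,y)z$.

\begin{lem}\label{symb}
Let $U$ be complex and $\dim U\geq3$. Then there are functions $c(f,h)=c(h,f)\in\La$ such that
\begin{equation}\label{c}
\delta_x^hD_f(x,y)=c(f,h)(x,y).
\end{equation}
If $n$ is odd, then $c=0$. If $n$ is even, then
\begin{equation}\label{c2}
R(fz,hx)=c(f,h)\,z\wedge x+f\circ R(z,hx)+h\circ R(fz,x)-fh\circ R(z,x).
\end{equation}
\end{lem}

{\bf Proof.} Apply $\delta_x^{h'}\delta_y^h\delta_z^f$ to \eqref{B1}. The result has the form
$$\big(\delta_x^{h'}\delta_y^hD_f(x,y)\big)z+a(y,z)x+b(z,x)y=0$$
with $\La$-valued $a$ and $b$. Take for $x,y$ any $\La$-multiples of basis vectors of $U$, and for $z$ a different basis vector. This gives $\delta_x^{h'}\delta_y^hD_f=0$.

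Next apply $\delta_x^{h'}\delta_x^h\delta_z^f$ to \eqref{B1}. We get $p(y)z+Ky=0$, where $p(y)=\delta_x^{h'}\delta_x^hD_f(x,y)$ and $K=\delta_x^{h'}\delta_x^h\delta_z^fR(z,x)$. By the first step $p$ is $\La$-linear, hence so is $K$. By \eqref{adj}, $K+K^*$ is multiplication by a function $s(z)$. Therefore
$$p(y)(z,w)+p(w)(z,y)+s(z)(y,w)=0,$$
and $p=0$ by \eqref{indep}. Thus $M(x,y)=\delta_x^hD_f(x,y)$ and $M'(x,y)=\delta_x^fD_h(x,y)$ are $\La$-bilinear.

Finally apply $\delta_x^h\delta_z^f$ to \eqref{B1}. For $L=\delta_x^h\delta_z^fR(z,x)$ we get
\begin{equation}\label{L}
Ly=M'(z,y)x-M(x,y)z,
\end{equation}
while \eqref{adj} gives $L+L^*=M'(z,x)-M(x,z)$. Hence
\begin{multline}\label{MM}
M'(z,y)(x,w)+M'(z,w)(x,y)-M'(z,x)(y,w)\\=M(x,y)(z,w)+M(x,w)(z,y)-M(x,z)(y,w).
\end{multline}

We claim that in each solution of \eqref{MM} the form $M$ is a multiple of the metric. Taking coefficients, it suffices to consider $\Co$-valued forms on $U$. Write $M(x,y)=(x,\hat My)$. The operators $\hat M$ coming from all solutions form an $\aut(U)$-submodule of $\gl(U)$. If $y,w$ are homogeneous, linearly independent and orthogonal, then \eqref{MM} shows that $\hat My\in\Co y+\Co w$.

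If $\dim U\geq4$, each homogeneous $y$ admits two such vectors $w$ that are independent modulo $y$. So $y$ is an eigenvector of $\hat M$, and $\hat M$ is a combination of the identity and the parity operator. A submodule consisting of such operators is scalar. If $\dim U=3$, then $U$ is $\Co^{3|0}$ or $\Co^{1|2}$, and the same argument applies to an even non-isotropic $y$. Here $\gl(U)$ is the sum of three non-isomorphic irreducible modules: the scalars, the skew operators and the supertraceless self-adjoint operators. Only the first preserves $\Co y$. The claim follows.

By symmetry, $M=c\,(\cdot,\cdot)$ and $M'=c'(\cdot,\cdot)$ with $c,c'\in\La$. Substitute this in \eqref{MM} and use \eqref{indep}. For an even metric we get $c=c'$. For an odd metric, whose values anticommute, we get both $c=c'$ and $c=-c'$. Formula \eqref{c2} is the skew part of \eqref{L}. $\Box$

For a 2-form $B$ and vectors $z,x$, define the 2-form $\Phi_B(z,x)$ by
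$$\Phi_B(z,x)(y,w)=B(z,y)(x,w)-B(z,w)(x,y)-B(x,y)(z,w)+B(x,w)(z,y).$$
It equals $B(Cy,w)+B(y,Cw)$, where $Cy=(z,y)x-(x,y)z$. It changes sign when the pairs $(z,x)$ and $(y,w)$ are interchanged. For an even metric, $\Phi_B(z,x)=[B,z\wedge x]$.

\begin{lem}\label{Af}
Suppose that $R$ satisfies \eqref{c}, and define $A_f$ by $\langle A_fx,y\rangle=\int D_f(x,y)$. Then $A_f\in\fm$ and $\sigma(A_f)h=2c(f,h)$. If $c=0$, then $A_f\in\fk$ and
\begin{equation}\label{F}
2\big(R(fz,x)-f\circ R(z,x)\big)=(z,x)A_f+\Phi_{A_f}(z,x).
\end{equation}
In this case $\fl$ contains $B=A_f(0)$ and all $\Phi_B(z,x)$ with $z,x\in U$.
\end{lem}

{\bf Proof.} By Lemma \ref{pair}(ii), the 2-form $\int hD_f$ lies in $\g$ for each $h\in\La$. By \eqref{c} we have $\delta_x^hD_f(x,y)=-\delta_y^hD_f(x,y)$. This shows that this 2-form is $h\circ A_f$, and also that $[A_f,h]=2c(f,h)$.

Let $c=0$. Then $F(z,x)=R(fz,x)-f\circ R(z,x)$ is skew and $\La$-linear. Applying $\delta_z^f$ to \eqref{B1} gives
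$$F(z,x)y-F(z,y)x=-D_f(x,y)z-\tfrac12D_f(z,x)y+\tfrac12D_f(z,y)x.$$
As in the Koszul formula, this equation has only one skew solution $F$. Substitution shows that \eqref{F} is a solution. For the last statement we may take $f\in\La_+$, since $D_1=0$; then $R(fz,x)(0)=F(z,x)(0)$. $\Box$

\section{Spaces of submanifolds}\label{subm}

In this section we prove Theorem \ref{exist} for the first two series. Let $\M$ be a small ball around $0$ in the real linear supermanifold $V=U\otimes\La$. Its points are maps $\varphi:\Real^{0|n}\to U$. For constant vector fields we write $\na_xy=\Gamma_xy$.

\begin{lem}\label{crit}
Let $\gamma$ be a metric on $U$ that depends analytically on $(\varphi,P)\in U\times\Hom(T,U)$ near $0$ and equals $(\cdot,\cdot)$ at $0$. Suppose that for some $\beta=\beta(\varphi,P)\in\Hom(U,T)$ the derivatives of $\gamma$ with respect to $P$ satisfy
\begin{equation}\label{gam}
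\p_Q\gamma(x,y)=\gamma(Q\beta x,y)+\gamma(x,Q\beta y)-\str(Q\beta)\gamma(x,y),\qquad Q\in\Hom(T,U).
\end{equation}
Then for the metric $G_\varphi(x,y)=\int\gamma(\varphi,d\varphi)(x,y)$ on $\M$ we have $[\Gamma_x,f]=(\beta x)f$ for all $f\in\La$. The holonomy algebra of $G$ at $0$ lies in $\w(U,n)$. If $n\geq3$, then $G$ is Ricci-flat.
\end{lem}

{\bf Proof.} Subtract the Koszul formula for $G(\Gamma_xy,fz)$ from that for $G(\Gamma_x(fy),z)$. Only the terms in which $f$ is differentiated survive:
$$2G([\Gamma_x,f]y,z)=\int\big(\p_{y\otimes df}\gamma(x,z)+\p_{z\otimes df}\gamma(x,y)\big).$$
By \eqref{gam},
$$\p_{y\otimes df}\gamma(x,z)=df(\beta x)\gamma(y,z)+df(\beta z)\gamma(x,y)-df(\beta y)\gamma(x,z).$$
So the integrand equals $2df(\beta x)\gamma(y,z)$, which is the first statement. It follows that the multiplications by elements of $\La$ span a parallel locally direct subsheaf of the endomorphism sheaf. Hence the holonomy algebra normalizes $\La$, that is, it lies in $\w(U,n)$.

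By the Koszul formula, $\Gamma_xy$ is a differential operator of order at most one in each of $x$ and $y$, with coefficients depending on the 2-jet of $\varphi$. So $z\mapsto R(z,x)y$ is a differential operator of order at most two. Any differential operator of order less than $n$ on $U\otimes\La$ has zero supertrace. Indeed, $\La$ is a tensor product of $n$ copies of $\La(1)$, on which $1$, $\xi$ and $\p$ have zero supertrace. $\Box$

At a point where $\Gamma=0$ the lemma gives
\begin{equation}\label{sigR}
\sigma(R(x,y))=\p_x(\beta y)-\p_y(\beta x).
\end{equation}

\begin{prop}\label{even}
Let $n$ be even. Fix an even metric $\eta$ on $T$, and denote by $P^*$ the adjoint of $P$. Put
$$\gamma(x,y)=\big(1+(\varphi,\varphi)\big)\Ber(1+PP^*)^{1/2}\big((1+PP^*)^{-1}x,y\big).$$
Then the holonomy algebra of $G$ is $\w(U,n)$. If $(\dim U,n)\neq(1,2)$, then $G$ is not locally symmetric.
\end{prop}

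Apart from the weight $1+(\varphi,\varphi)$, this is the metric of \cite{MM} on the space of graphs in $U\times T$.

{\bf Proof.} Differentiation shows that \eqref{gam} holds with $\beta=-P^*(1+PP^*)^{-1}$. Let $\g$ be the holonomy algebra at $0$. The metric $G$ has no linear term at $0$, so the curvature $R$ at $0$ depends linearly on the quadratic term. Thus $R=R_1+R_2$. The part $R_1(x,y)=2x\wedge y$ comes from the weight. The part $R_2$ comes from the terms quadratic in $P$, so $R_2(x,y)z$ lowers the total degree in $\xi$ by two.

By \eqref{sigR}, $D_f(x,y)=(x,Yy)-(Yx,y)$, where $Y=\grad f$. Integrating by parts, we see that the 2-form $\int hD_f$ is the action of the field $-2h\grad f$ on half-densities. By Lemma \ref{pair}(ii), $\g\supset W(n)$.

Now let $e,e'\in U$ and $f\in\La^k$. Subtracting from $R(fe,e')$ its component in $W(n)$, we obtain an element of $\g$ equal to $2f\,e\wedge e'$ modulo $\osp(U)\otimes\La^{k-2}$. Induction on $k$ gives $\g\supset\osp(U)\otimes\La$.

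The field $\E$ acts on $U\otimes\La^k$ by $k-\frac n2$. So it multiplies $R_1$ by $n$ and $R_2$ by $n-2$. We have $R_2\neq0$, and $R_1\neq0$ if $\dim U\geq2$. Hence $\E$ does not annihilate $R$ unless $(\dim U,n)=(1,2)$. $\Box$

\begin{prop}\label{odd}
Let $n$ be odd, and let $U$ have dimension $k|k$ with $k\geq2$. Choose a basis in which the metric pairs the even coordinate $t^j$ with the odd coordinate $\theta^j$. Put $u(t)=\sum_at^{a-1}\p_a$, and define $b=b(\varphi)\in\Hom(U,T)$ and $\gamma$ by
$$bx=\sum_jj\,\theta^j(\varphi)\,t^j(x)\,u(t^1(\varphi)),\qquad
\gamma(x,y)=\Ber(1-Pb)\big((1-Pb)^{-1}x,(1-Pb)^{-1}y\big).$$
Then the holonomy algebra of $G$ is $\w(U,n)$, and $G$ is not locally symmetric.
\end{prop}

{\bf Proof.} Condition \eqref{gam} holds with $\beta=b(1-Pb)^{-1}$. Consider the line of constant maps $\varphi$ with $t^1=t$ and all other coordinates zero. Both $P$ and $b$ vanish on it. Hence $\Gamma=0$ there, and parallel displacement along this line is trivial. By \eqref{sigR}, at these points
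$$\sigma(R(x,y))=B(x,y)u(t),\qquad B=\sum_jj\,d\theta^j\wedge dt^j.$$
The vectors $u(t)$ span $T$, so the holonomy algebra $\g$ satisfies $\sigma(\g)=W(n)$.

As an element of $\pe(U)$, $B$ is diagonal with eigenvalues $\pm1,\dots,\pm k$, and $\str B\neq0$. Apply Lemma \ref{Af} at $t=0$ with $f=\xi^1$. We find that $B\in\fk(0)$, and that $\fl$ contains all $\Phi_B(z,x)$. If $z,x$ are basis vectors with indices $i\neq j$, then $\Phi_B(z,x)$ is $\pm i\pm j\neq0$ times the exterior product of the covectors $(z,\cdot)$ and $(x,\cdot)$. These root vectors generate $\spe(U)$, so $\fl=\pe(U)$. No root vanishes on $B$, so the ideal $\fk(0)$ is all of $\pe(U)$. By Nakayama's lemma $\fk=\pe(U)\otimes\La$, and $\g=\w(U,n)$.

Finally, the constant elements of $\pe(U)$ do not annihilate $B$. So they do not annihilate $R$. $\Box$

It remains to check irreducibility. Since $\p_a\in\w(U,n)$, a non-zero invariant subspace contains a non-zero constant vector. If $\dim U\geq2$, then $\aut(U)$ is irreducible on $U$ under the restrictions of Table \ref{t1}, so $\aut(U)\otimes\La$ generates $V$ from this vector. If $\dim U=1$, then $n$ is even, and the field $\xi^a\E$ acts on $\La^k$ as multiplication by $(k-\frac{n-1}2)\xi^a$. Again we get all of $V$.

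\section{Spaces of volume forms}\label{vol}

In this section we prove Theorem \ref{exist} for the last two series. Let $n\geq4$ be even. Let $\fs$ be $S(n)$ or $\tilde S(n)$, with the corresponding $\rho$. Fix an even metric $\eta$ on $T$ that pairs $\p_{2j-1}$ with $\p_{2j}$, and put $\Delta=\dv\grad$. On a small ball $\M$ around $0$ in the linear supermanifold $\La$, consider the analog of the metric of \cite{Don}:
$$G_\varphi(x,y)=\int xy\rho_\varphi,\qquad\rho_\varphi=\rho+\Delta\varphi.$$
The Koszul formula gives
$$2G(\Gamma_xy,z)=\int(y\Delta x+x\Delta y-\Delta(xy))z=-2\int\eta(dx,dy)z.$$
So $\Gamma_x=-\rho_\varphi^{-1}\grad x$ is a derivation of $\La$. Hence the multiplication of tangent vectors and the vector field $1$ are parallel. The holonomy algebra at $0$ therefore consists of skew derivations, that is, it lies in $\fs$.

The 1-form $G(1,\cdot)$ is the differential of $I(\varphi)=\int(\rho\varphi+\frac12\varphi\Delta\varphi)$, and $G(1,1)=\int\rho$. Near $0$ define
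$$\N=\{I=0\}\ \text{ if }\rho\neq1,\qquad\N=\{I=0,\ \varphi(0)=0\}\ \text{ if }\rho=1.$$
The tangent sheaf of $\N$ maps isometrically onto the quotient of $1^\perp$ by its intersection with the span of $1$. So $\N$ is a Riemannian supermanifold with $T_0\N=V_\rho$. Its Levi-Civita connection is the orthogonal projection of $\na$, which is the connection induced on this parallel subquotient.

\begin{prop}\label{don}
The holonomy algebra of $\N$ is $\fs$, and it is absolutely irreducible on $V_\rho$. The supermanifold $\N$ is Ricci-flat and not locally symmetric.
\end{prop}

{\bf Proof.} The holonomy algebra $\g$ of $\N$ is a subalgebra of $\fs$. It contains the operators $R(x,y)=\p_x\Gamma_y-\p_y\Gamma_x+[\Gamma_x,\Gamma_y]$ at $\varphi=0$ for all $x,y\in\La^1+\La^2+\La^3$. Up to terms whose degree is higher by $n$,
$$R(x,y)=\Delta x\,\grad y-\Delta y\,\grad x+[\grad x,\grad y].$$
Let $\omega\in\La^2$ satisfy $\grad\omega=\E$, so that $\Delta\omega=-n$. For $y\in\La^k$ we get
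$$R(\omega,y)=(k-2-n)\grad y-\Delta y\,\E.$$
For $k=1$ these fields span $T$. For $k=2$ and $\Delta y=0$ they span the invariant complement of $\mathfrak{sp}(n)$ in $\fsl(n)$, which generates $\fsl(n)$. For $y=\omega\xi^1$ we have $\Delta y=(2-n)\xi^1$, hence $R(\omega,y)\omega=-(n+1)y\neq0$. This gives a non-zero element of $S(n)_1$.

So the lowest-degree terms of elements of $\g$ span all of $S(n)$. The lowest-degree terms of elements of $\fs$ lie in $S(n)$. Thus $\g=\fs$.

The field $R(\xi^1\xi^2,\xi^1)$ is a non-zero multiple of $\p_2$, up to terms of higher degree. So $R$ has a component of weight $-2\varepsilon_1-2\varepsilon_2$ and is not $\fsl(n)$-invariant. Hence $\N$ is not locally symmetric.

At any point, $z\mapsto R(z,x)y$ is a differential operator of order at most two on $\La$, so its supertrace is zero. It annihilates $1$ and has image in $1^\perp$. Hence the induced operator on the subquotient has zero supertrace too, and $\N$ is Ricci-flat.

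As an $\fsl(n)$-module, $V_\rho$ is the sum of the pairwise non-isomorphic modules $\La^k$, where $0<k<n$ if $\rho=1$ and $0<k\leq n$ if $\rho\neq1$ (in the latter case we identify $V_\rho$ with $\La/\Real$). The fields $\rho^{-1}\p_a$ map $\La^k$ non-trivially to $\La^{k-1}$. The field $\xi^1\xi^2\p_3$ maps $\La^k$ non-trivially to $\La^{k+1}$ for $k\leq n-2$. If $\rho\neq1$, then $\rho^{-1}\p_1\xi^1\equiv-\xi^1\cdots\xi^n$ modulo constants. This proves irreducibility, also over $\Co$. $\Box$

Theorem \ref{exist} is proved. The signatures in Table \ref{t1} follow because $\xi^1(U\otimes\La)$ and $\xi^1\La$ are isotropic subspaces of half the dimension.

{\bf Proof of Corollary \ref{cubic}.} Take $\rho\neq1$. The symmetric form $G(xy,z)$ on $\N$ is parallel, and it takes the value $-2$ at $x=y=z=1-\xi^1\cdots\xi^n$. If there were an open orbit on a pseudo-sphere, this cubic would be constant on the irreducible complex quadric containing it. An odd polynomial with this property vanishes on the quadric, and by homogeneity on all of $V_{\bar0}$. This is a contradiction. $\Box$

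\section{Ideals of irreducible subalgebras}\label{ideals}

From now on the ground field is $\Co$.

\begin{lem}\label{ideal}
Let $V$ carry a metric of either parity, and let $\g\subset\aut(V)$ be irreducible. Let $\A$ be the unital associative algebra generated by an ideal $\fa\neq0$. Then $\A\simeq\End(V_1)\otimes\La(n)$ with $\dim V_1\geq2$ and $n\geq0$. The center $\La(n)$ consists of self-adjoint operators and is normalized by $\g$. In particular, $\g$ has no non-zero solvable ideals.
\end{lem}

{\bf Proof.} Let $L\subset V$ be an irreducible $\fa$-submodule. The subspaces $L+\g L+\dots+\g^jL$ filter $V$, and the quotients are sums of copies of $L$ and $\Pi L$. So $\A$ is simple modulo its radical, and its proper ideals are nilpotent. If a proper ideal $I$ is $\g$-stable, then $IV\neq V$ is a submodule, so $I=0$.

Taking adjoints is a superinvolution of $\A$ and of its simple quotient. A simple associative superalgebra of queer type has no superinvolution. Indeed, its odd elements commuting with the even part are the multiples of one element $J$ with $J^2=1$; so $J^*=\pm J$ and $1=(J^2)^*=-(J^*)^2=-1$. Hence the quotient is $\End(V_1)$. Lifting matrix units, we get $\A=\End(V_1)\otimes\mathcal C$ with $\mathcal C$ local.

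Each derivation of $\A$ is the sum of an inner one and a derivation of $\mathcal C$. So the commutators in $\mathcal C$ generate a proper $\g$-stable ideal of $\A$, and they vanish. Thus $\mathcal C$ is the center of $\A$, and it has no non-zero proper $\g$-stable ideals.

The stabilizer $\g_{(0)}$ of the maximal ideal $\mathcal C_+$ contains $\g_{\bar0}$; let $n$ be its codimension. Consider the natural homomorphism
\begin{equation}\label{coind}
\mathcal C\longrightarrow\Hom_{\g_{(0)}}(\mathcal U(\g),\Co)\simeq\La(n).
\end{equation}
Its kernel is $\g$-stable, hence zero. It is onto, because no non-zero element of $\g/\g_{(0)}$ pairs trivially with $\mathcal C_+$.

The elements $f-f^*$, $f\in\mathcal C$, generate a proper $\g$-stable ideal, so they vanish. If $\dim V_1=1$, then $\fa$ would be both skew and self-adjoint, hence zero. This applies in particular to abelian ideals. $\Box$

\begin{lem}\label{free}
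Let an irreducible $\g\subset\osp(V)$ normalize a unital algebra $\La=\La(n)$, $n\geq1$, of self-adjoint operators. Then $V=U\otimes\La$ and $\g\subset\w(U,n)$. Moreover, the vectors $\sigma(A)(0)$, $A\in\g$, span $T$, and $\fl$ is irreducible on $U$.
\end{lem}

{\bf Proof.} Proper ideals of $\La$ are nilpotent, so no non-zero one is $\g$-stable. Hence \eqref{coind} is an isomorphism for $\mathcal C=\La$, and the vectors $\sigma(A)(0)$ span $T$. So there are $A_a\in\La\g$ with $[A_a,\xi^b]=\delta_a^b$.

Let $U$ be a complement to $\La_+V$. The map $U\otimes\La\to V$ is onto. Applying several $A_a$ to a non-trivial relation in its kernel would give a non-trivial relation in $U$ modulo $\La_+V$. So $V=U\otimes\La$.

The pairing $\int fh$ on $\La$ is non-degenerate, so $\langle x,y\rangle=\int(x,y)$ for a unique $\La$-bilinear metric $(\cdot,\cdot)$. It differs from a constant one by a self-adjoint operator $1+K$ with $K$ nilpotent. The substitution $(1+K)^{-1/2}$ makes it constant. Thus $\g\subset\w(U,n)$.

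The map $V\to\Hom_{\g_{(0)}}(\mathcal U(\g),U)$ is injective, hence bijective by dimension. So a proper non-zero $\fl$-submodule of $U$ would give a proper non-zero submodule of $V$. $\Box$

\begin{lem}\label{tens}
Let $\g\subset\osp(V)$ be irreducible with $\R^\na(\g)\neq0$, and suppose that $\g$ is not quaternionic. If $n=0$ in Lemma \ref{ideal}, then $\A=\End(V)$. Moreover, $\g$ is not a direct sum of two non-zero ideals.
\end{lem}

{\bf Proof.} Suppose that $n=0$ and $\A\neq\End(V)$. Then $V=V_1\otimes V_2$ with $\dim V_i\geq2$. Both algebras $\End(V_i)$ are stable under taking adjoints. So the metric is a product of supersymmetric or super skew-symmetric forms on the $V_i$. Derivations of $\A$ are inner, so $\g\subset\aut(V_1)\oplus\aut(V_2)$, where $\aut(V_i)$ is the algebra preserving the form on $V_i$. If $\dim V_i=2$, irreducibility forces $\aut(V_i)=\fsl(2)$, and $\g$ is quaternionic. So $\dim V_i\geq3$.

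Let $S\in\R^\na(\g)$. Fixing any two of its three arguments, we get a map $P=P_1+P_2:V\to\g$ with
$$\langle P(x)y,z\rangle+\langle P(y)z,x\rangle+\langle P(z)x,y\rangle=0.$$
Fix a homogeneous $b\in V_2$, and choose homogeneous $b',b''\in b^\perp$ with $(b',b'')\neq0$. Put $x=a\otimes b$, $y=a'\otimes b'$, $z=a''\otimes b''$. We obtain
$$(P_1(a\otimes b)a',a'')=p(a)(a',a'')+q(a')(a'',a)+r(a'')(a,a')$$
for some linear forms $p,q,r$. In $a',a''$ the left side has the symmetry opposite to that of the form. So \eqref{indep} gives $p=0$ and $r=\pm q$. Identify vectors with covectors and write $\wedge$ for the product with this opposite symmetry. Then $P_1(a\otimes b)=a\wedge q$, where $q$ does not depend on $a$.

Now fix the second tensor factors in all three arguments of $S$. The $\aut(V_1)$-component of $S$ becomes a trilinear map
$$Z(a,a',a'')=a\wedge q(a',a'')=a'\wedge q'(a,a'')=a''\wedge q''(a,a').$$
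Let $a,a',a''$ run over a basis. For $a\neq a'$ we get $q(a',a'')\in\Co a+\Co a'$. There are at least two such $a$, so $q(a',a'')\in\Co a'$. Similarly $q(a',a'')\in\Co a''$. So $Z=0$ for $a'\neq a''$, and by symmetry $Z=0$ unless $a=a'=a''$. Then $a\wedge q(a',a')=0$ for $a\neq a'$, so $q=0$ and $Z=0$. The other component vanishes in the same way. Thus $S=0$, a contradiction.

Finally, let $\g=\fa\oplus\fa'$ with both ideals non-zero. The center of $\A$ commutes with $\g$, so $n=0$. Also $\A\neq\End(V)$, since $\A$ commutes with $\fa'$. This has just been excluded. $\Box$

\section{Berger subalgebras of $\w(U,n)$}\label{berw}

\begin{prop}\label{current}
Let $\dim U\geq3$, and let $\g\subset\w(U,n)$ be an irreducible Berger superalgebra that is not a direct sum of two non-zero ideals. Then $\sigma(\g)=W(n)$. If $n$ is even, then $\g=\w(U,n)$. If $n$ is odd and $\dim U\geq6$, then $\g\supset\spe(U)\otimes\La$.
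\end{prop}

{\bf Proof.} We use the notation of Section \ref{curv}. By Lemmas \ref{symb} and \ref{Af},
$$f\sigma(R(x,y))=\sigma(R(fx,y))-\tfrac12(x,y)\sigma(A_f)\in\sigma(\g).$$
Since $\g$ is a Berger superalgebra, $\sigma(\g)$ is a $\La$-module. By Lemma \ref{free} and Nakayama's lemma, $\sigma(\g)=W(n)$. We show next that $\fl=\aut(U)$, distinguishing two cases.

{\it Case 1: $c\neq0$ for some $R\in\R(\g)$.} Then $n$ is even. The functions $c(f,h)$, for all $R,f,h$, generate a $\g$-stable ideal of $\La$. So $c(f,h)(0)\neq0$ for some $R$ and some $f,h\in\La_+$. By \eqref{c2}, $R(fz,hx)(0)$ is a non-zero multiple of $z\wedge x$ for all $z,x\in U$. Hence $\fl=\osp(U)$. Also $\sigma(\fm)$ is a non-zero ideal of $W(n)$, so $\sigma(\fm)=W(n)$.

{\it Case 2: $c=0$ for all $R\in\R(\g)$.} Since $\sigma(\g)=W(n)$ is spanned by the fields $\sigma(R(x,y))$, some $A_f(0)$ is non-zero. By Lemma \ref{Af}, $\fk(0)\neq0$, and the ideal
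$$\fl_1=\{B\in\fl\mid\Phi_B(z,x)\in\fl\text{ for all }z,x\in U\}$$
of $\fl$ is non-zero. The algebra $\fl$ is irreducible, so by Lemma \ref{ideal} the ideal $\fl_1$ is not solvable.

Let $n$ be even. Then $\fl_1=\{B\in\fl\mid[B,\osp(U)]\subset\fl\}$. Continue this to the Weisfeiler filtration $\fl_{i+1}=\{B\in\fl_i\mid[B,\osp(U)]\subset\fl_i\}$. We have $[\fl_i,\fl_j]\subset\fl_{i+j}$, so the intersection of the $\fl_i$ is non-zero. It is an ideal of $\osp(U)$. Hence $\fl=\osp(U)$; for $\so(4)$ we use here that $\fl$ is irreducible.

Let $n$ be odd. Suppose that a bivector $\sum z_i\wedge x_i$ annihilates all the 2-forms in $\fl$. Put $Cy=\sum((z_i,y)x_i-(x_i,y)z_i)$. We multiply $C$ by an odd scalar if necessary to make it even. Since the metric is odd, $C$ is self-adjoint. For $B\in\fl_1$, the skew-symmetry of $\Phi_B$ in its two pairs of arguments gives
$$(BCy,w)+(By,Cw)=0,\qquad\text{that is,}\qquad BC+CB=0.$$
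So $C$ both commutes and anticommutes with $[\fl_1,\fl_1]$, and $C[\fl_1,\fl_1]=0$. But $[\fl_1,\fl_1]U=U$, because $\fl$ is irreducible. Hence $C=0$, the bivector is zero, and $\fl=\pe(U)$.

Thus $\fk(0)$ is an ideal of $\aut(U)$ in both cases. Let $n$ be odd and $\dim U\geq6$. We are in Case 2, so $\fk(0)\supset\spe(U)$. Nakayama's lemma gives $[\fk,\fk]=\spe(U)\otimes\La$, as required.

Let $n$ be even. Write $\osp(U)=\mathfrak i\oplus\mathfrak j$ as a sum of ideals, with $\mathfrak i=\fk(0)$. The projection of $\fk$ to $\mathfrak j\otimes\La$ is $\g$-stable and vanishes at $0$. It is zero, since otherwise brackets with $\g$ would lower its order of vanishing. So $\fk=\mathfrak i\otimes\La$. If $\mathfrak j=0$, then $\g=\w(U,n)$.

Suppose that $\mathfrak j\neq0$, and put $\fa=\g\cap(\mathfrak j\otimes\La)$. In Case 1, $\g=\fm\oplus\fa$, because $\sigma(\fm)=W(n)$. In Case 2 the right side of \eqref{F} lies in $\fk$, so $\g$ is a $\La$-module and $\g=\fm$. In either case $\g=\fm\oplus\fa$ with $\fm\neq0$, so $\fa=0$ by hypothesis. Then $\g_{(0)}=\fk+\La_+\circ\fm$, and $\fl=\mathfrak i\neq\osp(U)$. This is a contradiction. $\Box$

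\section{Berger superalgebras of Cartan type}\label{cartan}

\begin{prop}\label{cart}
Let $\g\subset\osp(V)$ be a Berger superalgebra with $\R^\na(\g)\neq0$. Suppose that $\fs\subset\g\subset\Der\fs$, where $\fs$ is of Cartan type and is irreducible on $V$. Then $n$ is even, and either $\g=W(n)$ acts on half-densities, or $\g$ is $S(n)$ or $\tilde S(n)$ and $V=V_\rho$.
\end{prop}

{\bf Proof.} We regard $\g$ as a subalgebra of $W(n)$. Every non-zero ideal of $\g$ contains $\fs$. By Engel's theorem, the fields in $\fs$ that vanish to second order at $0$ have a common null vector in $V$. The proof consists of three lemmas.

\begin{lem}
If $\fs$ is $W(n)$, $S(n)$ or $\tilde S(n)$, then $V$ is the module stated in the proposition.
\end{lem}

{\it Proof.} Let $F\subset V$ be an irreducible submodule for the stabilizer of $0$ in $\g$, annihilated by the fields vanishing to second order. It is irreducible under $\fsl(n)$ and has pure parity. The map $V\to F^*$ given by the metric induces an embedding of $V$ into the module $\La\otimes F^*$ of tensor fields. Under it, $\langle v,u\rangle=v(0)(u)$ for $u\in F$.

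Suppose first that $F\subset\La^n\otimes F^*$. Then $V=\La\otimes F^*$. The vectors $u$ such that $\langle fv,u\rangle=\langle v,fu\rangle$ for all $f\in\La$ and $v\in V$ form a submodule containing $F$. So $\La$ is self-adjoint. By Lemma \ref{free}, $\g\subset\w(U,n)$ with $U\simeq F^*$, and $n$ is even because $U$ has pure parity. If $\dim U\geq3$, Proposition \ref{current} gives $\g=\w(U,n)$, which contradicts the injectivity of $\sigma$ on $\g$. So $\dim U=1$. The algebras $S(n)$ and $\tilde S(n)$ are reducible on $\La$, so $\g=W(n)$ acts on half-densities.

Otherwise $F$ has a non-zero projection to some $\La^i\otimes F^*$ with $i<n$. For $\fs=W(n)$ or $S(n)$, the $\fs$-submodule generated by this projection lies in degrees at most $i$, so it is proper. For $\fs=\tilde S(n)$ the same holds for the $S(n)$-submodule, since $S(n)$ and $\tilde S(n)$ have the same stabilizer of $0$. By the theorem of Bernstein and Leites quoted in Section \ref{prel}, $F^*$ is a symmetric power $S^k\La^1$ or $S^kT$.

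Let $k=0$. For $W(n)$ we get $F=\La^0$, which would be a one-dimensional submodule. For $S(n)$, every non-zero submodule of $\La$ contains the submodule $\La^0$. So $\fs=\tilde S(n)$. Then $\La=\Co\oplus V_\rho$ and $V=V_\rho$.

Let $F^*=S^k\La^1$ with $k\geq1$. By Pieri's rule, the constituents of $\La^i\otimes F^*$ have hook diagrams, while $F$ has the diagram $(k^{n-1})$. Hence $k=1$ and $i=n-2$. So $V$ is the module of 1-forms generated by $d\La^{n-1}$. For $S(n)$ and $\tilde S(n)$ this is $V_\rho$, and $n$ is even because the metric is even. For $W(n)$ the module $V$ would lie in degrees $0,\dots,n-2$, so the component $W(n)_{n-1}$ would act trivially, which is impossible.

Let $F^*=S^kT$ with $k\geq1$. In the same way $k=1$ and $i=2$, so $F=\La^1\E$ in the module of vector fields. This is impossible, because $[\xi^1\xi^2\p_3,\xi^3\E]\neq0$. $\Box$

\begin{lem}
The algebra $\g=S(n)\oplus\Co\E$ acting on $V_\rho$ is not a Berger superalgebra.
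\end{lem}

{\it Proof.} Suppose that it is. Here $\E$ acts on $\La^k$ by $k-\frac n2$. Let $\chi$ be the character of $\g$ with $\chi(\E)=1$. By Lemma \ref{pair}(ii), $R\mapsto\chi\circ R$ maps $\R(\g)$ onto a non-zero ideal of $\g$. So there is a $\gl(n)$-equivariant map $T\to\R(\g)$, $A\mapsto R_A$, with $\chi\circ R_A=A$.

Take $A=\p_1$ and monomials $x\in\La^{n/2}$, $y\in\La^{n/2+1}$ with $\langle Ax,y\rangle\neq0$. Then $K=R_A(x,y)$ has weight zero, so $K=\sum k_a\xi^a\p_a$, and $\sum k_a\neq0$. By Lemma \ref{pair}(iii), $KV\subset\g x+\g y$.

If $n\geq6$, then $\g x+\g y$ has no component in $\La^1$. So $K$ annihilates $\La^1$, that is, $k_a=\frac12\sum_bk_b$ for all $a$. This forces $\sum k_a=0$, a contradiction.

Let $n=4$. Then $\La^2$ is the standard module of $\fsl(4)=\so(6)$ and is annihilated by $\E$, while $T$ and $\La^1$ are the half-spin modules. The tensor $R_A\in S^2\g$ has degree $-1$. So equivariance gives $R_A=\E\cdot A+b\sum K_i\cdot[K^i,A]$, where $K_i$ and $K^i$ are dual bases of $\fsl(4)$ and the dot is the symmetric product. For orthonormal $v_1,v_2,v_3\in\La^2$, identity \eqref{B1} says that $b$ times the Clifford product $v_1v_2v_3A$ vanishes. So $b=0$, and $K$ is a non-zero multiple of $\E$. Then $KV\supset\La^1$, whereas $\La^1\cap(\g x+\g y)=Tx$ has dimension two. $\Box$

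\begin{lem}
The algebra $\fs$ is not $H(n)$.
\end{lem}

{\it Proof.} Suppose that $\fs=H(n)$. The module $V$ is $\mathbb Z$-graded, being the irreducible quotient of an induced module, and its centered grading operator is skew. In this proof we use only that $\R^\na(\g)\neq0$. So we may enlarge $\g$ and assume that $\E\in\g$.

First, $\fs$ acts non-trivially on $\R(\g)$. Otherwise the $\fs$-submodule $\R^\na(\g)$ would contain $V^*\otimes R$ for some $R\neq0$. This contradicts the second Bianchi identity, as $\dim V\geq3$.

Choose coordinates $\xi_+,\xi_-,\zeta_1,\dots,\zeta_{n-2}$, where $\xi_\pm$ are isotropic and dual to each other. A multiple $H$ of $\xi_+\xi_-$ defines gradings $\g=\g^{-1}+\g^0+\g^1$ and $V=V^{-d}+\dots+V^d$, with $\g^{\pm1}=\xi_\pm\La(\zeta)$ and $V^{j+1}=\g^1V^j$ for $j\geq-d$. The $\g^0$-module $\g^1$ is irreducible, because $\zeta_b$ and $H\zeta_b$ act on $\La(\zeta)$ by differentiation and multiplication. Every non-zero ideal of $\g^0$ contains $H$. Indeed, it is $\E$-graded, brackets with the $\zeta_b$ lead to $H$ or to a linear form in the $\zeta_b$, and the bracket of the latter with a suitable $H\zeta_b$ is a non-zero multiple of $H$.

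The largest eigenvalue $e$ of $H$ on $\R(\g)\subset S^2\g$ is $1$ or $2$. Let $j=0$ or $j=-\frac12$, according as $d$ is an integer or not. Let $\fa\subset\g^{e-1}$ be the span of the elements $R(x,y)$, where $R$ has degree $e$, $x\in V^j$ and $y\in V^{-1-j}$. The functionals $A\mapsto\langle Ax,y\rangle$ span $(\g^1)^*$, and each such $R\neq0$ has a non-zero component in $\g^1\otimes\g^{e-1}$. So $\fa$ is a non-zero $\g^0$-module. Therefore $\fa=\g^1$ or $H\in\fa$, and in both cases $\fa V\supset V^d$. Lemma \ref{pair}(iii) now gives $d\leq1$.

Let $F\subset V$ be the irreducible $\so(n)$-module annihilated by the part of $\fs$ of positive degree. It is non-trivial, since $V$ is. Its highest weight vector $v$ has positive $H$-degree, so $\xi_+v=0$. The elements $\xi_-\zeta_a\zeta_b$ annihilate $v$, and hence so do their brackets $\zeta_a\zeta_b$ with $\xi_+$. Thus $v$ is $\so(n-2)$-invariant, and $d\leq1$ gives $F=\Co^n$. So $V$ is the adjoint module $\fs$ with the metric $\int xy$, and $n\geq6$ is even.

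Now take orthonormal coordinates $\xi_1,\dots,\xi_n$. For linear $\xi$, let $\psi_\xi\in\g^*$ be the functional with $\psi_\xi(f)=\int f\xi$ and $\psi_\xi(\E)=0$. Put $x=\xi_1\xi_2$ and $y=\xi_2$. The functional $A\mapsto\langle Ax,y\rangle$ is $\pm\psi_{\xi_1}$, so we may write $R(x,y)=\pm R(\psi_{\xi_1})$.

If $z=\xi_a$ or $z=\xi_a\xi_b$ with $a,b\geq3$, then $\g z$ is orthogonal to $x$ and $y$. So $R(x,y)z=0$ by Lemma \ref{pair}(i) and \eqref{B1}. It follows that $R(\psi_{\xi_1})$ is a combination of $\xi_1$, $\xi_2$ and $\xi_1\xi_2$. The index $2$ can be replaced by $3$, and $\xi_1$ is an arbitrary unit vector. Hence $R(\psi_\xi)=\kappa(R)\xi$ for all linear $\xi$, with a scalar $\kappa(R)$.

Let $X\in\fs$ be a monomial of degree at most three, and let $\xi$ be a coordinate not occurring in it. Then $X$ annihilates $\xi$ and $\psi_\xi$, so $\kappa(X\cdot R)=0$. These monomials generate $\fs$, so $\kappa$ vanishes on the submodule $\fs\cdot\R(\g)$. By the pair symmetry, the values of the tensors in this submodule are annihilated by all $\psi_\xi$. They span an ideal of $\g$ that does not contain $\fs$, so they vanish. Thus $\fs$ acts trivially on $\R(\g)$, a contradiction. $\Box$

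The proposition is proved. $\Box$

\section{Proof of the classification theorem}\label{proof}

Let $\g$ be as in Theorem \ref{class}, and suppose that it is not quaternionic. By Lemma \ref{tens} it is not a direct sum of two non-zero ideals.

Suppose first that $n\geq1$ in Lemma \ref{ideal} for some ideal $\fa$. By Lemma \ref{free}, $\g\subset\w(U,n)$ and $\aut(U)$ is irreducible on $U$. We have $\dim U\geq2$, since $0\neq\fa\subset\aut(U)\otimes\La$. If $\dim U=2$, irreducibility leaves only $U=\Co^{0|2}$, so $\g$ is quaternionic. If $n$ is odd and $\dim U=4$, then $U\simeq\Co^{0|2}\otimes\La(1)$, and a comparison of dimensions gives $\pe(U)=(\fsl(2)\otimes\La(1))\rtimes W(1)$. Then $\g\subset\w(\Co^{0|2},n+1)$ is quaternionic again. In the remaining cases Proposition \ref{current} gives (1) or (2).

Otherwise, by Lemma \ref{tens}, every non-zero ideal of $\g$ generates $\End(V)$. A minimal ideal is then irreducible, so by Lemma \ref{ideal} it has no non-zero solvable ideals. It has the form $\fs\otimes\La(r)$, so $r=0$ and it is a simple algebra $\fs$. Its centralizer in $\g$ consists of skew scalars and is zero. Hence $\fs\subset\g\subset\Der\fs$. If $\fs$ is not of Cartan type, we are in case (5). If it is, Proposition \ref{cart} gives case (1) with $\dim U=1$, or case (3). $\Box$

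\begin{thebibliography}{99}
\bibitem{Ber} M.~Berger, {\it Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France 83 (1955), 279--330.
\bibitem{BL} J.~Bernstein, D.~Leites, {\it Irreducible representations of finite-dimensional Lie superalgebras of type $W$ and $S$}, Selecta Math. Soviet. 3 (1983/84), 63--68.
\bibitem{Cheng} S.-J.~Cheng, {\it Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995), 1--43.
\bibitem{CMS} Q.-S.~Chi, S.~Merkulov, L.~Schwachh\"ofer, {\it On the existence of infinite series of exotic holonomies}, Invent. Math. 126 (1996), 391--411.
\bibitem{DM} P.~Deligne, J.~Morgan, {\it Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum Fields and Strings, Vol.~1, Amer. Math. Soc., 1999, 41--97.
\bibitem{Don} S.~K.~Donaldson, {\it Nahm's equations and free-boundary problems}, in: The Many Facets of Geometry, Oxford Univ. Press, 2010; arXiv:0709.0184.
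\bibitem{G1} A.~S.~Galaev, {\it Holonomy of supermanifolds}, Abh. Math. Semin. Univ. Hambg. 79 (2009), 47--78; arXiv:math/0703679.
\bibitem{G2} A.~S.~Galaev, {\it Irreducible holonomy algebras of Riemannian supermanifolds}, Ann. Global Anal. Geom. 42 (2012), 1--27; arXiv:0906.5250.
\bibitem{G3} A.~S.~Galaev, {\it Irreducible holonomy algebras of odd Riemannian supermanifolds}, Lobachevskii J. Math. 32 (2011); arXiv:1101.0495.
\bibitem{Kac} V.~G.~Kac, {\it Lie superalgebras}, Adv. Math. 26 (1977), 8--96.
\bibitem{MM} P.~Michor, D.~Mumford, {\it Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms}, Doc. Math. 10 (2005), 217--245.
\bibitem{Sch} L.~Schwachh\"ofer, {\it Connections with irreducible holonomy representations}, Adv. Math. 160 (2001), 1--80.
\bibitem{Ser} V.~Serganova, {\it On representations of Cartan type Lie superalgebras}, Amer. Math. Soc. Transl. Ser.~2, 213 (2005), 223--239.
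\bibitem{Shch} I.~Shchepochkina, {\it Maximal subalgebras of matrix Lie superalgebras}, arXiv:hep-th/9702122.
\bibitem{Sim} J.~Simons, {\it On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.
\end{thebibliography}

\end{document}
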